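# Interchange graphs of $(0,1)$-matrices have diameter at most $mn/4+O(n\log m)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *interchange graph* $G(R,S)$ joins two $m\times n$ $(0,1)$-matrices with row sums $R$ and column sums $S$ when one $2\times2$ interchange turns one into the other. Brualdi conjectured in 1980 that its diameter is at most $mn/4$, and the best published bound is $5mn/12$. We prove the conjecture up to a near-linear error: for $2\le m\le n$ and all margins, the diameter is at most $mn/4+O(n\log m)$. The conjecture holds exactly unless the column sums are, on average, within $O(\sqrt{m\log m})$ of $m/2$. It also follows that every Eulerian orientation of $K_{m,n}$ has arc-disjoint directed $4$-cycles covering all but $O(n\log m)$ arcs. The proof rounds an explicit fractional packing of $4$-cycles. Its main tool is a rounding lemma for hypergraph tilings that meets $k$ linear side conditions with total error $O(k)$, regardless of the number of tiles.

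*Keywords:* interchange graph, $(0,1)$-matrix, diameter, Eulerian digraph, cycle decomposition, absorption.

---

## 1. Introduction

Let $\mathcal A(R,S)$ be the class of $m\times n$ $(0,1)$-matrices with row sums $R=(r_1,\dots,r_m)$ and column sums $S=(s_1,\dots,s_n)$. An **interchange** exchanges the submatrices $\left[\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. The interchanges are the edges of the **interchange graph** $G(R,S)$ on $\mathcal A(R,S)$, which is connected by Ryser's theorem [14].

Brualdi [7] asked whether this graph is Hamiltonian, and how far apart two of its vertices can be. Baggett and Yan [2] settled the first question, and Baggett [1] extended the answer to all degree sequences. This paper concerns the second.

> **Conjecture (Brualdi, 1980).** The diameter of $G(R,S)$ is at most $mn/4$.

The bound would be sharp. If every line of a matrix is half ones, then its complement lies in the same class, at distance at least $mn/4$. For such pairs the conjecture becomes one of Brualdi and Shen [8]: every Eulerian orientation of $K_{m,n}$ decomposes into directed $4$-cycles.

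Walkup [16] expressed distances in $G(R,S)$ through cycle decompositions. The best general bound we know in the literature is $5mn/12$, due to Shen and Yuster [15]. For complementary pairs, Yuster [17] covered more than $58$ per cent of the arcs by $4$-cycles, giving distance at most $(0.354+o(1))mn$. We obtain the conjectured constant, with an error only a logarithmic factor larger than the length of one row.

**Theorem 1.1.** *There is an absolute constant $C$ such that the following holds for all $2\le m\le n$. If $A,B\in\mathcal A(R,S)$ agree in exactly $h$ positions, then*
$$\operatorname{dist}(A,B)\le \frac{mn}4-\frac{h^2}{8mn}+Cn\log m .$$

**Corollary 1.2.** *Brualdi's conjecture holds for every class with*
$$\max\Big\{\sum_i|2r_i-n|,\ \sum_j|2s_j-m|\Big\}\ \ge\ n\sqrt{8Cm\log m}.$$

*Proof.* Two rows of length $n$ and sum $r$ agree in at least $|2r-n|$ positions, and likewise for columns. So $h$ is at least the left side. $\square$

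**Corollary 1.3.** *For $2\le m\le n$, every Eulerian orientation of $K_{m,n}$ has arc-disjoint directed $4$-cycles covering all but $12Cn\log m$ arcs.*

*Proof.* Let $A$ record the arcs from rows to columns, and let $B$ be its complement. By Walkup's formula (§2.1), the arcs decompose into at least $mn/4-Cn\log m$ cycles. Their lengths $\ell$ satisfy $\sum(\ell-4)\le4Cn\log m$, and $\ell\le3(\ell-4)$ when $\ell\ge6$. $\square$

We do not remove the error term, so the exact forms of both conjectures are not settled here.

General rounding theorems do not reach this accuracy. Those of Haxell–Rödl [11] and Nutov–Yuster [13] lose $o(N^2)$ edges on $N$ vertices, and for triangles the loss can really be of order $N^{3/2}$ (see [3, §5.3]). We must also handle digraphs close to a blow-up of the directed $4$-cycle, where some arcs lie in very few $4$-cycles. These digraphs are also the difficult case in Granet's theorem on Hamilton decompositions [10].

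**Outline.** Section 2 constructs a fractional packing and states the Rounding Lemma. Section 3 disposes of very long matrices and gives the plan. Section 4 builds structures that absorb a sparse, balanced set of arcs. Section 5 treats arcs lying in many $4$-cycles, and Section 6 treats the others. Section 7 assembles the proof, and Section 8 proves the Rounding Lemma.

**Earlier ideas.** Absorbers for graph decompositions go back to work such as [5], and signed corrections of fractional decompositions appear in [4]. The martingale rescaling in §8.2 adapts the online matching algorithm of Blikstad, Svensson, Vintan and Wajc [6]. The four-block structure in Lemma 6.1 appears, for bipartite tournaments, in [17].

---

## 2. Preliminaries

### 2.1 Distances

Write $|Y|$ for the sum of the absolute values of the entries of $Y$. An integer matrix $Y$ with zero line sums defines an Eulerian multidigraph on the rows and columns. A positive entry $Y_{ic}$ counts arcs $i\to c$, and a negative entry counts arcs $c\to i$. We identify each arc with the corresponding signed matrix unit.

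Let $q(Y)$ be the largest number of cycles in a decomposition of this digraph, and put $\varphi(Y)=|Y|/2-q(Y)$. Walkup [16] proved that
$$\operatorname{dist}(A,B)=\varphi(A-B).$$
A **basic matrix** is the matrix of a directed $4$-cycle.

**Lemma 2.1.** *If $A-B$ is a sum of $N$ basic matrices and a matrix $E$, then $\operatorname{dist}(A,B)\le N+|E|/2$.*

*Proof.* It suffices to show that $\varphi$ is subadditive. Unite optimal decompositions of two matrices, and cancel opposite arcs one pair at a time. A cancellation merges two closed trails, or replaces one closed trail by at most two. It removes two arcs and lowers the number of closed trails by at most one. $\square$

### 2.2 A fractional packing

Fix $X=A-B$. Let $D$ be the digraph with an arc $i\to c$ when $X_{ic}\ge0$ and an arc $c\to i$ when $X_{ic}\le0$. Each zero of $X$ gives a **digon**, and the arcs of $D$ sum to $X$. A **quadrilateral** is a directed cycle of $D$ on four distinct vertices.

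For distinct columns $c,c'$, give the path $c\to i\to c'$ the weight $w_i(c,c')=1$, $\frac12$ or $\frac18$, according as none, one or both of $X_{ic},X_{ic'}$ vanish. If the path is absent, put $w_i(c,c')=0$. Then
$$w_i(c,c')-w_i(c',c)=(X_{ic'}-X_{ic})/2,$$
so $t(c,c')=\sum_iw_i(c,c')$ is symmetric. This and the transposed identity give the following.

**Lemma 2.2 (reversal).** *If $D$ has $a$ paths of length two from $u$ to $v$, then it has at least $a/8$ from $v$ to $u$.*

For an arc $e$ at row $i$, let $p_e$ be $2/n$ times the total weight of the paths $c\to i\to c'$ containing $e$. If $e$ is not in a digon, then $p_e=1$. Otherwise $p_e=\frac12-\frac{h_i+1}{4n}$, where $h_i$ counts the zeros in row $i$; this lies in $[\frac15,\frac12]$ when $n\ge5$. By Cauchy–Schwarz,
$$\sum_e p_e\le mn-\frac{h^2}{2mn}.\tag{1}$$

Given $1\le L\le m$, assign to the quadrilateral $Q=(c\to i\to c'\to j\to c)$ the weight
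$$y(Q)=\frac2n\cdot\frac{w_i(c,c')\,w_j(c',c)}{\max\{t(c,c'),L\}}.$$
The **waste** of an arc $e$ is $p_e-\sum_{Q\ni e}y(Q)$.

**Lemma 2.3.** *Every quadrilateral has $y(Q)\ge1/(32mn)$. The quadrilaterals through two given arcs have total weight at most $2/L$. The wastes are nonnegative and sum to $O(nL)$.*

*Proof.* The first claim follows from $t\le m$. Two arcs at different columns determine the column pair, and so carry weight at most $2/n$. Two arcs at one column determine both rows, and so carry weight at most $n\cdot2/(nL)$.

Each path distributes at most $(2/n)w_i(c,c')$ among its quadrilaterals, so wastes are nonnegative. On each column pair, the truncation at $L$ loses weight at most $2L/n$, and omitting the terms $i=j$ loses at most $2/n$. $\square$

### 2.3 Tiling systems

A **tiling system** consists of the following data.

- A finite set of **elements** is partitioned into **blocks** of size at most $16$. Each element has a **level** in $\{0,1,2,3\}$.
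- Each block independently takes a random **outcome**, which is a subset of the block. An element in that subset is **present**. Write $P_e$ for the probability that $e$ is present.
- There is a family of **tiles**, with repetitions allowed. Each tile is a nonempty set of at most four elements that can be present together.
- Each tile $\tau$ has a **charge** $\chi(\tau)\in\mathbb R^k$ with $\|\chi(\tau)\|_1\le2$, and a weight $x_\tau\ge0$. The weights satisfy $\sum_{\tau\ni e}x_\tau=P_e$.

An element **owns** a tile containing it if all other elements of the tile have lower level. In particular it owns its singleton tiles. A **tiling** $T$ chooses an outcome for every block and partitions the present elements into tiles. For a function $g$ on tiles, write $g(T)=\sum_{\tau\in T}g(\tau)$ and $g(x)=\sum_\tau x_\tau g(\tau)$.

A **test** is a $\{0,1\}$-valued function on tiles. A **request** is a family of events that depend on disjoint sets of at most four blocks, and whose probabilities sum to some $\mu\ge\log^2n$.

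**Lemma 2.4 (Rounding Lemma).** *For every $\theta>0$ the following holds for all sufficiently large $K$ and all $n\ge K$. Consider a tiling system with at most $n^3$ elements, together with at most $n^5$ tests and requests. Assume that:*

1. *every outcome has probability at least $\theta$, and every element owns tiles of total weight at least $\theta$;*
2. *the tiles through any two elements have total weight at most $1/(K\log n)$.*

*Then there is a tiling $T$ such that:*

- *(a) $\|\chi(T)-\chi(x)\|_1\le K(k+1)$;*
- *(b) $|g(T)-g(x)|\le g(x)/10+K\log n$ for every test $g$;*
- *(c) at least $\mu/32$ events of each request occur.*

### 2.4 Standard tools

We use Chernoff's bounds and Freedman's inequality [9]. The latter says that a martingale with increments bounded by $b$, and conditional variances summing to at most $v$, deviates by $z$ with probability at most $2\exp(-z^2/(2v+2bz/3))$.

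We also use the regularity lemma in the following form, with its counting lemma (see [12]). For every $\varepsilon>0$ there is $M_0$ such that both sides of a bipartite digraph with sufficiently large sides have equitable partitions into $M$ **clusters**, where $1/\varepsilon\le M\le M_0$, and all but $\varepsilon M^2$ cluster pairs are $\varepsilon$-regular in both directions.

---

## 3. The reduction

**Long matrices.** Suppose $n\ge m^4$. For each column $c$, consider the flows on the complete digraph on the rows with capacities $1$ and net outflow $X_{ic}$ at $i$. They form an integral polytope.

The flows $f_c(i,j)=\max\{X_{ic}-X_{jc},0\}/m$ lie in these polytopes, and their sum has net flow zero on every pair of rows. A column with $z$ zeros has total flow $(m^2-z^2)/(2m)$. So the total over all columns is at most $mn/2-h^2/(2mn)$.

Among families of flows satisfying these $\binom m2$ equations, take an extreme point of least total flow. All but $\binom m2$ of its members are vertices of their own polytopes, and hence integral. Discard the others. All but $O(m^4)$ of the remaining units of flow pair with opposite units, and each pair gives a basic matrix or zero. Lemma 2.1 now proves the theorem in this range.

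**Constants.** From now on $m\le n\le m^4$. Enlarging $C$, we may assume that $m$ is large. Choose constants from right to left so that
$$\frac1m\ll\frac1K\ll\theta\ll\gamma_2\ll\gamma_1\ll\gamma\ll\kappa\ll\frac1{M_0}\le\varepsilon\ll\rho\ll\eta\ll\zeta=10^{-4},$$
and put $L=5K\log n$. Implied constants in Sections 4–6 do not depend on these parameters. An arc is **rich** if it lies in at least $\eta mn$ quadrilaterals, and **poor** otherwise.

**The starting weights.** Give each quadrilateral weight $y(Q)$ and charge zero. Give each arc a singleton **waste tile**, whose weight is its waste. The **load** of an arc, meaning the total weight of the tiles covering it, is then $p_e$.

> **Proof architecture.** We modify these weights so that every arc owns a constant amount of weight. Each modification preserves all loads and the total charge. It changes the weight of each quadrilateral $Q$ by at most $y(Q)/10$, and there are at most four modifications. The new tiles hand arcs to absorbing structures, and their charges record the balance conditions that those structures need. There are $O(n\log n)$ such conditions, so the Rounding Lemma meets them with total error $O(n\log n)$.

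---

## 4. Channels

This section defines the absorbing structures and proves the two facts we need about them. Sections 5 and 6 find them in $D$.

### 4.1 Good sets and hubs

A **column channel** has two disjoint sets of columns $V,V'$, its **sides**, each of size at least $\kappa n$. It has a family of **good** sets, each with at most two columns from each side. This family contains $\emptyset$ and is closed under subsets. A **good pair** is a good set with one column on each side.

The channel also has disjoint ordered pairs of rows, its **hubs**. The hub $(i,j)$ **carries** $c\in V$ if $i\to c\to j$, and carries $c'\in V'$ if $j\to c'\to i$. We call these paths **hub paths**. We require:

- **(C1)** A good set with fewer than two columns on some side stays good when a column of that side is added, for at least $99$ per cent of those columns.
- **(C2)** Every good set is carried by at least $\kappa m$ hubs. A good column carried by a hub lies in at least $\kappa n$ good pairs carried by that hub.
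- **(C3)** If a hub $(i,j)$ carries a good pair $(c,c')$, then at least $\kappa m^2n^2$ choices of four new vertices $i',j',d,d'$ give all sixteen arcs
$$\{i,i'\}\to\{c,d\}\to\{j,j'\}\to\{c',d'\}\to\{i,i'\}.$$

**Row channels** are defined by exchanging rows with columns and $m$ with $n$. Everything below has a transposed form. We shall use at most $2M^4+2$ channels, and all their hubs will be pairwise disjoint.

### 4.2 Ports and reservations

An arc at $V\cup V'$ has **direction** $+$ if it enters $V$ or leaves $V'$, and direction $-$ otherwise. A channel has one charge coordinate for each of its columns, one for each row and direction, and one for each hub.

A **port tile** of the channel is a single arc at $V\cup V'$. Its charge is $+1$ at its head and $-1$ at its tail, using the row coordinate of its direction. Let $Q$ be a quadrilateral with one column on each side. To **split** weight $z$ from $Q$ is to remove $z$ from $Q$ and add $z$ to each of its four port tiles. This preserves loads and total charge.

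A hub path is also a tile. Its charge is $+1$ or $-1$ at its hub, according as its column lies in $V$ or $V'$.

**Lemma 4.1 (reservation).** *We can give every hub path through a good column a weight in $[\kappa\gamma,\gamma]$, preserving loads and total charge, and changing the weight of each quadrilateral $Q$ by at most $y(Q)/10$.*

*Proof.* For each hub and each good pair that it carries, add $\gamma/n$ to both hub paths. (In a row channel add $\gamma/m$.) By (C2) the resulting weights lie in the stated range, and their charges cancel. The two paths form a quadrilateral $Q$, and we must remove the added load from its arcs.

Write $[i,j;c,c']$ for the formal sum of the arcs of $i\to c\to j\to c'\to i$. With the vertices of (C3),
$$[i,j;c,c']=[i,j';c,c']+[i',j;c,c']-[i',j';c,c'].$$
Expand each term in the same way in its columns, using $d,d'$. This writes $Q$ as a signed sum of nine quadrilaterals, each sharing at most one row and one column with $Q$. Average over the choices in (C3), and subtract the result with the weight given to $Q$.

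Fix a quadrilateral $Q'$. The added quadrilaterals sharing with it an arc, only a row, only a column, or nothing have total weights $O(\gamma)$, $O(\gamma n)$, $O(\gamma m)$ and $O(\gamma mn)$. For each of them, the number of choices in (C3) producing $Q'$ is respectively $O(mn)$, $O(m)$, $O(n)$ and $O(1)$. So the weight of $Q'$ changes by $O(\gamma/(\kappa mn))\le y(Q')/10$. $\square$

### 4.3 Absorption

**Lemma 4.2 (absorption).** *In a column channel, suppose that some hub paths are reserved, so that for every good $4$-set at least $\kappa^5\gamma^4m/32$ hubs reserve all four of its columns. Let $\Pi$ be a set of paths of length two whose ends form good pairs, with each column an end of at most $\sqrt{\gamma_1}\,m$ of them.*

*Let $\Delta$ be the sum of the absolute differences between the numbers of paths reserved on the two sides at each hub, and between the numbers of paths of $\Pi$ starting and ending at each column.*

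*If all these paths have $a$ arcs in total, then they sum to at most $a/4$ basic matrices plus a matrix $E$ with $|E|=O(\Delta)$.*

*Proof.* Regard a path $c\to i\to c'$ as an edge from $c$ to $c'$. Two opposite edges sum to a basic matrix or to zero. So we aim to make the net flow vanish on every pair of columns.

Decompose $\Pi$ into directed cycles and at most $\Delta$ paths, and set aside the cycles of length two. Close each path with two or three virtual edges through new, unlabelled vertices.

Fill each resulting cycle with a disc, as follows. Place a cycle of new vertices, of the same length, inside it. Join corresponding vertices, and cut the inner cycle into $4$-gons by parallel chords. Every vertex lies in at most four faces. The original vertices of any face form a good set.

Label the new vertices with columns of the appropriate sides, one at a time. Keep the labelled vertices of every face distinct and good. By (C1), this forbids at most $5$ per cent of a side at each step. There are at most $6|\Pi|\le6\sqrt{\gamma_1}\,m\min\{|V|,|V'|\}$ new vertices. Hence we can also avoid columns already used more than $12\sqrt{\gamma_1}\,m$ times.

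Apart from the virtual edges, the net flow of $\Pi$ is now a sum of directed $4$-cycles on good sets. Each column lies in $O(\sqrt{\gamma_1}\,m)$ of them. Since $\gamma_1\ll\gamma$, we can greedily assign each such cycle to a hub reserving its columns, with the cycles at any one hub disjoint.

Finally, regroup the reserved arcs of each hub $(i,j)$ into paths centred at $i$ and at $j$. Row $i$ can supply any matching of reserved columns from $V'$ to $V$, and row $j$ any matching from $V$ to $V'$. On an assigned cycle, let them supply the reversed cycle. On the other reserved columns, let them supply one maximum matching in both directions. The net flow now comes only from virtual edges, and at most $2\Delta$ reserved arcs are unused. $\square$

---

## 5. Rich arcs

This section builds channels from the regularity lemma. It then shows that every rich arc lies in many quadrilaterals whose other arcs have port tiles.

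### 5.1 Regular channels

Apply the regularity lemma to $D$. A **pattern** is a cycle $U\to V\to U'\to V'\to U$ of distinct clusters, with $U,U'$ sets of rows, whose four pairs are $\varepsilon$-regular of density at least $\rho$ in the indicated directions. Each pattern gives a column channel with sides $V,V'$, as follows. It also gives a transposed row channel.

Let $Z$ have at most two columns on each side. Call $Z$ good if, for every $Z'\subseteq Z$, each of $U$ and $U'$ has a proportion at least $(\rho/2)^{|Z'|}$ of rows joined to all of $Z'$ in the directions of the pattern. By regularity, a proportion at most $16\varepsilon$ of either side fails to extend a good set. This proves (C1).

Call $(i,j)\in U\times U'$ typical if it carries a proportion at least $\rho^2/4$ of each side. All but a proportion $O(\varepsilon)$ of the pairs are typical. For each channel draw $\lceil\sqrt\kappa\,m\rceil$ pairs in turn, uniformly from rows not yet used, and keep the typical ones as hubs.

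Each draw is typical and carries a given good set with conditional probability at least $\rho^9$. Chernoff's bound gives the first part of (C2), and typicality gives the second. In (C3), each new vertex has at least a proportion $\rho^2/4$ of its cluster as candidates. The counting lemma therefore gives (C3).

### 5.2 Their ports

A row is **active** in a direction if its arcs of that direction meet a proportion at least $\rho/2$ of each side. A **port arc** is an arc joining a good column to a row active in the direction of that arc. We reserve this term for regular channels, of either kind.

Put $\nu(i)=M$ on $U\cup U'$ and $\nu(i)=1$ elsewhere. Consider each quadrilateral on a good pair whose rows $i,j$ are active in the directions it uses. Split weight $\gamma_1\nu(i)\nu(j)/(mn)$ from it. Over all regular channels this removes at most $y(Q)/10$ from any $Q$.

**Lemma 5.1.** *In a regular channel, every port arc has a port tile of weight between $2\theta$ and $4M\gamma_1$. Fix a row, a direction in which it is active, and a good column $c$. Of the weight of the port tiles at that row, in that direction and on the side opposite $c$, at most one tenth lies at columns not forming a good pair with $c$.*

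*Proof.* Put $\omega=\gamma_1\nu(i)/n$. Take a path through an active row $i$ whose ends form a good pair. It is closed to a quadrilateral by active rows making up a proportion at least $\rho^2/5$ of $U$ or of $U'$. Also $\sum_j\nu(j)\le4m$. So the weight split from the quadrilaterals through this path lies between $\rho^2\omega/8$ and $4\omega$.

A port arc lies in such a path for a proportion at least $\rho/4$ of the opposite side. This gives the first claim. It also shows that the weights compared in the second claim differ by a factor $O(\rho^{-3})$. The exceptional columns therefore have a proportion $O(\varepsilon\rho^{-4})$ of the weight. $\square$

**Lemma 5.2.** *Every rich arc lies in at least $\eta mn/4$ quadrilaterals whose other three arcs are port arcs.*

*Proof.* Call a quadrilateral standard if it follows a pattern, its columns form a good pair, and its rows are active. Its arcs are then port arcs. Only $O(\rho)m^2n^2$ quadrilaterals are not standard.

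*The opposite arc.* Quadrilaterals on column pairs with $t\le\sqrt\rho\,m$ have total $y$-weight at most $\sqrt\rho\,mn$. Every other quadrilateral has weight at most $2/(\sqrt\rho\,mn)$. So the non-standard quadrilaterals have total weight $O(\sqrt\rho)mn$. Since $p_e\ge\frac15$ and the total waste is $o(mn)$, fewer than $\eta mn/4$ arcs of $D$ are not port arcs. A quadrilateral through a given arc is determined by the opposite arc.

*The adjacent arcs.* By symmetry let the rich arc be $i\to c$. Let $B_0$ be the set of columns $c'$ for which $c'\to i$ is an arc but not a port arc. Suppose at least $\eta mn/4$ quadrilaterals $i\to c\to j\to c'\to i$ have $c'\in B_0$.

If row $j$ has $a_j$ out-neighbours in $B_0$, then Lemma 2.2 gives at least $a_j/8$ paths $i\to c''\to j$. By Cauchy–Schwarz there are $\Omega(\eta^2)mn^2$ walks $c''\to j\to c'$ with $i\to c''$ and $c'\in B_0$. Apply Lemma 2.2 and Cauchy–Schwarz again, now to the pairs $(c'',c')$. We obtain $\Omega(\eta^4)m^2n^2$ quadrilaterals on such pairs.

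Discard those that are not standard. Discard also those for which the out-neighbours of $i$ in the cluster of $c''$, or its in-neighbours in the cluster of $c'$, form a proportion less than $\rho$. This removes $O(\rho)m^2n^2$ quadrilaterals, so one remains. In its channel $c'$ is good, and $i$ is active in the direction of $c'\to i$. This contradicts $c'\in B_0$.

The same argument with row channels handles the arc $c\to j$. So each of the three other positions spoils fewer than $\eta mn/4$ quadrilaterals. $\square$

---

## 6. Poor arcs

This section assumes that $D$ has a poor arc. We show that $D$ is then close to a blow-up of the directed $4$-cycle, and we use that structure to give the poor arcs tiles of their own.

### 6.1 The four blocks

Suppose $i_0\to c_0$ is poor; the other orientation is symmetric. Choose $\lceil m/2\rceil$ out-neighbours of $c_0$ and $\lceil n/2\rceil$ in-neighbours of $i_0$. In the submatrix they span, all but $2\eta mn$ entries of $X$ equal $-1$.

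The zero line sums determine the sums of the three complementary submatrices. Hence there are sign vectors $\alpha,\beta$, each with sum $0$ or $\pm1$, such that $\sum\alpha_i\beta_cX_{ic}\ge(1-16\eta)mn$. So $X_{ic}=\alpha_i\beta_c$ outside at most $16\eta mn$ positions.

Let $I^\pm$ be the set of rows agreeing with $\pm\beta$ in all but $\zeta n$ positions. Define column classes $J^\pm$ likewise, using $\pm\alpha$ and $\zeta m$. Lines in these four classes are **plain**. All but a proportion $O(\eta/\zeta)$ of the lines are plain and lie in the class of their sign. Consequently each row of $I^a$ equals $ab$ in all but $2\zeta n$ columns of $J^b$, and dually for columns.

An arc between $I^a$ and $J^b$ is **forward** if it runs from the row when $ab=1$, or from the column when $ab=-1$. Otherwise it is **backward**.

**Lemma 6.1.** *Every poor arc is backward.*

*Proof.* For any row $i$, the sums $\sum_{\beta_c=1}(1-X_{ic})$ and $\sum_{\beta_c=-1}(1+X_{ic})$ differ by at most $1$. If the row is not plain, their total exceeds $\zeta n$. The same holds for $-\beta$. So a non-plain row has at least $\zeta n/5$ in-neighbours and $\zeta n/5$ out-neighbours in each of $J^+$ and $J^-$. The dual statement holds for columns.

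Let $e$ be forward or have a non-plain end. We can then choose a class containing a proportion at least $\zeta/5$ of out-neighbours of its head, and one containing that proportion of in-neighbours of its tail, so that arcs from the first class to the second are forward. Only $O(\eta)mn$ forward arcs are missing from $D$. Thus $e$ lies in $\Omega(\zeta^2)mn$ quadrilaterals. $\square$

We add two **special channels**. The column channel has sides $J^+,J^-$, and every set with at most two columns per side is good. Its hubs are $\lceil\sqrt\kappa\,m\rceil$ random disjoint pairs of unused rows from $I^+\times I^-$. Properties (C1)–(C3) hold with high probability, because every plain line has nearly all its possible forward arcs. The row channel is its transpose.

In each special channel, split weight $\gamma_1y(Q)$ from every quadrilateral $Q$ meeting both sides. Every forward arc lies in at least $mn/5$ such quadrilaterals. So it receives a port tile of weight at least $\gamma_1/160$ in the special column channel.

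### 6.2 Diagonals

A **diagonal** is a quadrilateral with both rows in one class and both columns in one class. It consists of two disjoint backward arcs and two forward arcs.

Any other quadrilateral through a backward arc $e$ either meets both sides of a special channel, or has three rich arcs besides $e$. This follows from Lemma 6.1. Call $p_e$ minus the $y$-weight of the diagonals through $e$ the **usable weight** of $e$.

When the usable weight is small we need one more kind of tile. A **half-diagonal** is a path column $\to$ row $\to$ column on plain lines, with both columns in one class. It has one backward and one forward arc. Its charge is $+1$ or $-1$, according to its orientation, in a coordinate belonging to its pair of columns.

**Lemma 6.2.** *For each row class $I$ and column class $J$ there is a set $H\subseteq J$ with $|H|\ge n/100$ such that one of the following holds.*

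1. *Every backward arc between $I$ and $H$ has usable weight at least $1/25$.*
2. *We can add half-diagonals on at most $nL$ column pairs, each of weight at most $2\gamma_2/L$, so that every backward arc between $I$ and $H$ receives weight at least $\gamma_2/100$ from them. Loads and total charge are preserved. The only other changes are between $I$ and $J$: each diagonal $Q$ changes by $O(\gamma_2)y(Q)$, and each port tile of a forward arc in the special column channel changes by $O(\gamma_2)$.*

*Proof.* By symmetry take $I=I^+$ and $J=J^+$. For $b\in J$ let $F_b=\{i\in I:X_{ib}\le0\}$ and $f_b=|F_b|$. The backward arcs are the arcs $b\to i$ with $i\in F_b$. Each row lies in at most $2\zeta n$ of the sets $F_b$.

If $i\in F_b\setminus F_v$, the path $b\to i\to v$ contributes at least $1/n$ to $p_{b\to i}$. The proportion of that contribution lying on diagonals is at most
$$\sigma(b,v)=\frac{f_v}{\max\{t(b,v),L\}}.$$
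Call $b$ easy if $\sigma(b,v)\le\frac12$ for at least $n/10$ columns $v\in J\setminus\{b\}$. A backward arc at an easy column has usable weight at least $(0.1-2\zeta)/2\ge1/25$. If there are at least $n/100$ easy columns, we have (1). Assume there are fewer.

*Step 1: columns of comparable size.* Let $f$ be a median of the numbers $f_v$. If $b$ is not easy, some $v$ has $f_v\le f$ and $\sigma(b,v)>\frac12$. Then $L<2f$ and $t(b,v)<2f$. Since $|F_b\setminus F_v|\le2t(b,v)$, we get $f_b\le5f$.

Fix a column $b_0$ that is not easy. Let $H$ consist of the columns $v\ne b_0$ that are not easy and satisfy $f_v\ge f$ and $\sigma(b_0,v)>\frac12$. Then $|H|\ge0.12n$, and every $v\in H$ has $f\le f_v\le5f$ and $t(b_0,v)\le10f$.

The number of rows in which two columns do not share a nonzero entry lies between $t$ and $8t$, and it satisfies the triangle inequality. So $t(b,v)\le160f$ for distinct $b,v\in H$. Hence every diagonal on two columns of $H$ has $y$-weight $\Omega(1/(fn))$.

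*Step 2: adding half-diagonals.* Call a pair $b,v\in H$ admissible if $|F_b\cap F_v|\le f/2$. Since $\sum_v|F_b\cap F_v|\le10\zeta fn$, each column lies in at most $20\zeta n$ inadmissible pairs.

Select each admissible pair independently with probability $L/n$. By Chernoff's bound, we may assume that each column has at most $L$ selected partners, and that each backward arc $b\to i$ with $b\in H$ has at least $L/20$ partners $v$ with $i\notin F_v$.

For each selected pair, in both orders, and each $i\in F_b\setminus F_v$, give $b\to i\to v$ the weight
$$\frac{\gamma_2f}{L\,|F_b\setminus F_v|}\in\Big[\frac{\gamma_2}{5L},\frac{2\gamma_2}L\Big].$$
The two orders have equal total weight, so the charges cancel. Each backward arc $e$ between $I$ and $H$ gains a load $\omega_e\in[\gamma_2/100,2\gamma_2]$.

*Step 3: restoring the backward loads.* There are $N\ge0.12fn$ such arcs. Call $b\to i$ and $v\to j$ compatible if $i\notin F_v$ and $j\notin F_b$. Compatible arcs $e,e'$ lie in a diagonal $Q_{ee'}$. Each arc is incompatible with at most $20\zeta fn\le N/50$ of the $N$ arcs.

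For each $e$, subtract the average of
$$\tfrac12\omega_e\,(Q_{ee'}+Q_{ee''}-Q_{e'e''})$$
over all $e',e''$ such that the three arcs are pairwise compatible. This restores every backward load. Each diagonal $Q$ changes by $O(\gamma_2/N)=O(\gamma_2)y(Q)$.

*Step 4: restoring the forward loads.* Each forward load has changed by $O(\gamma_2)$. Steps 2 and 3 preserve the balance of incoming and outgoing load at every vertex, and the backward loads are restored. So the forward changes sum to zero on every row and every column.

Subtract these changes from the corresponding port tiles of the special column channel. Those tiles all have the same direction, so the total charge is unchanged. Their weights stay positive because $\gamma_2\ll\gamma_1$. $\square$

---

## 7. Assembling the tiling

This section proves Theorem 1.1 from the Rounding Lemma. Make the modifications of Lemma 4.1 and §5.2, and those of Section 6 if there is a poor arc. Every quadrilateral $Q$ now has weight between $y(Q)/2$ and $2y(Q)$.

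**Blocks.** Partition the rows into hubs and singletons, and the columns likewise. Each product of two parts gives a block. Its elements are its arcs, its digons, and its hub paths of positive weight. A digon or hub path counts as one element.

The outcome of a block is drawn in three steps.

1. Toss a fair coin to choose between the paths of column channels and those of row channels. Reserve each path of the chosen kind independently, with probability twice its weight.
2. Independently **close** each digon that meets no reserved path. Choose the probability so that a digon with arcs $e,e'$ is closed with overall probability $1-p_e=1-p_{e'}$.
3. Declare present the reserved paths, the closed digons, and all arcs in neither.

Give each digon a singleton tile of weight $1-p_e$. Since loads were preserved, $\sum_{\tau\ni e}x_\tau=P_e$ for every element. Every outcome has probability at least $\theta$.

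Add two charge coordinates, counting waste tiles and digon tiles. All other coordinates of $\chi(x)$ are zero, and $k=O(n\log n)$. By Lemmas 2.3 and 6.2, the tiles through two elements have total weight at most $5/L=1/(K\log n)$.

**Levels.** We assign levels and check that each element owns weight at least $\theta$.

- *Level 0: digons, hub paths and port arcs.* Their singleton tiles suffice, by Lemmas 4.1 and 5.1.
- *Level 1: the other rich arcs.* By Lemmas 2.3 and 5.2, each owns weight at least $\eta/256$.
- *Level 2: poor arcs between a class $I$ and a corresponding set $H$ of Lemma 6.2.* A poor arc owns at least $\gamma_1$ times its usable weight, through its waste tile, its port tiles, and quadrilaterals with three rich arcs. It also owns its half-diagonals. So either alternative of Lemma 6.2 suffices.
- *Level 3: the other poor arcs.* Such an arc $e$ receives at least $1/100-2\zeta$ of $p_e$ from paths whose other column lies in $H$. Each part of this weight is either usable or lies on a diagonal whose other arcs have level at most $2$. So $e$ owns at least a fraction $\gamma_1$ of it.

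**Tests and requests.** For each column channel, test the number of port tiles at each column. For a regular channel, also test both quantities compared in Lemma 5.1, for every row, direction and good column.

For each good $4$-set, take as a request the events that a hub carrying it reserves all four columns. Each event has probability at least $(\kappa\gamma)^4$, so $\mu\ge\kappa^5\gamma^4m$. Add the transposed tests and requests for row channels, and let $T$ be the tiling given by the Rounding Lemma.

**Pairing the ports.** Fix a column channel, a row and a direction. We pair the selected port arcs on the two sides into paths whose ends form good pairs. In a special channel any pairing works.

In a regular channel, Lemma 5.1 and (b) show that every selected arc can be paired with at least three quarters of those on the other side. By Hall's theorem we can pair all arcs of the smaller side. So the number of unpaired arcs is the absolute value of one coordinate of $\chi(T)$.

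By (b), each column is an end of at most $\sqrt{\gamma_1}\,m$ of the resulting paths. By (c), Lemma 4.2 applies, and by (a) it applies with $\Delta=O(n\log n)$. Row channels are treated in the same way.

**Counting.** By (a), all but $O(n\log n)$ half-diagonals of $T$ pair with opposite ones on the same two columns. Each pair gives a basic matrix or zero. Each quadrilateral of $T$ is a basic matrix, and each closed digon sums to zero.

Again by (a), there are $O(n\log n)$ waste tiles, and there are $\sum_ep_e+O(n\log n)$ arcs outside closed digons. Hence $X$ is a sum of at most
$$\frac14\sum_ep_e+O(n\log n)$$
basic matrices and a matrix $E$ with $|E|=O(n\log n)$. Since $\log n\le4\log m$, inequality (1) and Lemma 2.1 prove Theorem 1.1. $\square$

---

## 8. Proof of the Rounding Lemma

This section is independent of Sections 3–7. We bundle a small part of the weight into switches, each of which can be tiled in two ways. We then sample a tiling and set the switches to cancel its charge error. Put $\delta=1/(K\log n)$. The letters $C$ and $c$ denote positive constants depending only on $\theta$.

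### 8.1 Switches

Define a random **absorber** for an element $e$ by induction on its level. Choose a tile $\sigma$ owned by $e$ with probability proportional to $x_\sigma$, and choose independent absorbers for the other elements of $\sigma$. The absorber has two states:

- its **full** state consists of $\sigma$ and the idle states of those absorbers;
- its **idle** state consists of the full states of those absorbers.

When no element is repeated, the two states tile the same set, except that the full state also covers $e$. An absorber involves a bounded number of tiles. We use two kinds of switch.

- *The switch of a tile $\tau$.* Choose absorbers for its elements. One alternative consists of $\tau$ and all the idle states. The other consists of all the full states.
- *The switch of a block.* Choose two independent outcomes $o,o'$, and separate absorbers for the elements of each. One alternative takes outcome $o$, with its absorbers full and the others idle. The second does the same for $o'$.

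A **collision** occurs when a newly chosen tile has an element, other than its owner, in a block already met. The blocks of the starting tile or outcomes count as met. By the two hypotheses, a collision has probability at most $C\delta$. For each $\tau$, and each pair $o,o'$, we condition on there being none.

Fix a small $\beta=\beta(\theta)>0$. Give every block a new element $*$ of level $4$ and a new outcome $\{*\}$ of probability $\beta$. Multiply the old outcome probabilities by $1-\beta$.

Regard each switch as a new tile. A tile switch consists of the elements that its alternatives cover. A block switch consists of $*$ and the elements that its alternatives cover outside the block. The charge of a switch $G$ is the average of the charges of its alternatives. Let $\Delta_G$ be half their difference.

Distribute weight $\beta x_\tau$ over the switches of each tile $\tau$, and weight $\beta$ over the switches of each block, according to their probabilities. Subtract half the weight of each switch from every tile in each of its alternatives. Call the new weights $x'$.

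**Lemma 8.1.** *Each original tile $\sigma$ loses weight at most $C\beta x_\sigma$, where $C$ does not depend on $\beta$. The tiles through any two elements have total $x'$-weight at most $C\delta$.*

*Proof.* A switch is a tree of boundedly many tiles glued at elements, with a block at its root in the second case. Its weight is at most $C\beta$ times the product of their weights.

Fix the position of $\sigma$ in the tree, and sum over the other tiles moving outward from it. Each sum is at most $1$, because it runs over tiles through a known element. This gives the first claim.

For the second, start from one of the two elements, taking $*$ if it is one of them. The step that reaches the other element runs over tiles through two specified elements, and contributes at most $\delta$. $\square$

So $x'\ge x/2$ on the original tiles. By construction, the $x'$-weight through each element $e$ equals its new presence probability $P'_e$, and $\chi(x')=\chi(x)$. Outcome probabilities and owned weights are at least some $\theta'=\theta'(\theta)>0$.

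### 8.2 Sampling a tiling

For a function $a$ on the enlarged family of tiles, put $\|a\|=\sum_\tau x'_\tau|a(\tau)|$.

**Lemma 8.2.** *Let $\xi>0$ be small in terms of $\theta$, and let $K$ be large in terms of $\xi$. There is a random process that produces a tiling $T'$ of the enlarged system with probability $1-O(1/n)$. For every $a$ with $|a|\le C$ and every $z>0$, the probability that it produces a tiling with*
$$|a(T')-a(x')|>C\xi\|a\|+z$$
*is at most $2e^{-c\xi z}$.*

*Proof.* An element is **alive** until it is revealed to be absent or is covered. Start with weights $w_\tau=x'_\tau$, and run three stages.

1. Reveal the outcomes, one block at a time.
2. Process the unowned tiles one at a time, selecting $\tau$ with probability $w_\tau$.
3. Take the elements in order of decreasing level. A live element $e$ selects one of its own tiles with probability $w_\tau/W_e$, where $W_e$ is their total current weight. All its own tiles are then processed.

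After each step, update every unprocessed tile $\tau$. If one of its elements has died, set $w_\tau=0$. Otherwise divide $w_\tau$ by $1-k_\tau$, where $k_\tau$ was the conditional probability of such a death. Thus $w_\tau$ is a martingale until $\tau$ is processed.

Let $q_e$ be the conditional probability that $e$ dies at a step, and let $s_e$ be the product of the factors $1-q_e$ so far. For $\tau\ni e$, put $u_{\tau,e}=s_ew_\tau$. Freeze this at its previous value when $\tau$ is processed or $e$ dies.

Conditional on the survival of $e$, the expected new value of $w_\tau$ is $w_\tau/(1-q_e)$. So $u_{\tau,e}$ is a martingale. Let $O_e$ and $U_e$ be its sums over the tiles that $e$ does and does not own. Abort the process if any $O_e$ or $U_e$ moves by more than $\xi$.

*Step 1: the weights stay bounded.* After stage 1, a live element has $s_e=P'_e$. At later times,
$$s_e=P'_e-\sum_{\tau\ni e\text{ processed}}u_{\tau,e}/W_\tau ,$$
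where $W_\tau$ is the normalizer used for $\tau$, or $1$ if none was used. Initially $O_e+U_e=P'_e$ and $O_e\ge\theta'$.

Suppose the normalizers at levels above that of $e$ are $1\pm C\xi$. Then $s_e\ge\theta'/2$ until the turn of $e$. At that turn every tile through $e$ that it does not own has been processed. So $s_e$ is within $C'\xi$ of the initial value of $O_e$, and $W_e=O_e/s_e=1\pm C''\xi$. There are only five levels, so all normalizers are $1\pm C\xi$.

Stage 1 multiplies each weight by at most a constant. In stages 2 and 3, as long as $w\le Cx'$, Lemma 8.1 gives $q_e\le C\delta$ for every element other than the one selecting. Also $k_\tau\le\sum_{e\in\tau}q_e$. Hence these stages multiply $w_\tau$ by at most $\prod_{e\in\tau}s_e^{-2}$, which is bounded.

By induction on time, $w\le Cx'$ throughout, and the process is well defined. Moreover, the sum of $k_\tau$ over the lifetime of any tile is at most $C$.

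*Step 2: the process rarely aborts.* Each step reveals or covers boundedly many elements. If $e$ survives, the tiles through $e$ that meet one of the others have total weight at most $C\delta$. In stage 1, no other tile changes its contribution to $O_e$ or $U_e$. In stages 2 and 3, the surviving tiles change these sums by at most
$$C\sum_{\tau\ni e}x'_\tau\sum_{f\in\tau\setminus\{e\}}q_f\le C\delta\sum_fq_f\le C\delta .$$
So the increments of $O_e$ and $U_e$ are at most $C\delta$.

Their conditional expected absolute increments sum to at most $C\sum_{\tau\ni e}x'_\tau\sum_{\text{steps}}k_\tau\le C$. Their conditional variances therefore sum to at most $C\delta$. By Freedman's inequality, a given sum moves by $\xi$ with probability at most $2\exp(-c\xi^2/\delta)\le n^{-4}$.

*Step 3: linear statistics.* Follow the quantity
$$\sum_{\tau\text{ selected}}a(\tau)+\sum_{\tau\text{ unprocessed}}w_\tau a(\tau),$$
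which starts at $a(x')$ and ends at $a(T')$. Its only drift comes from the normalizers, and this totals at most $C\xi\|a\|$. Its increments are bounded by $C$. Its conditional expected absolute increments sum to at most $C\|a\|$, and hence so do its conditional variances. Freedman's inequality, with deviation $\xi\|a\|+z$, completes the proof. $\square$

### 8.3 Setting the switches

Any choice of alternatives for the switches in $T'$ gives a tiling of the original system. We first check that, with high probability, every such choice satisfies (b) and (c).

For a test $g$, apply Lemma 8.2 twice. First use $g$ on the original tiles; its $x'$-total lies between $(1-C\beta)g(x)$ and $g(x)$. Then use the function on switches that sums $g$ over both alternatives; its $x'$-total is at most $C\beta g(x)$. For small $\beta$ and $\xi$, this gives (b).

A block with an original outcome keeps it under every setting. Each original outcome has at least half its former probability. So Chernoff's bound gives (c).

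It remains to prove (a). Put $Y=\chi(T')-\chi(x)$, and define seminorms on $\mathbb R^k$ by
$$N(\lambda)=\sum_Gx'_G|\lambda\cdot\Delta_G|,\qquad \widehat N(\lambda)=\sum_{G\in T'}|\lambda\cdot\Delta_G|,$$
where $G$ runs over switches. The next lemma compares the sampling error in a direction with the capacity of the switches in that same direction.

**Lemma 8.3.** *If $\xi$ is small enough in terms of $\theta$, then for each fixed $\lambda$ and $z>0$, the probability that the process succeeds but violates*
$$\max\big\{|\lambda\cdot Y|,\ |\widehat N(\lambda)-N(\lambda)|\big\}\le\tfrac1{10}\big(N(\lambda)+z\|\lambda\|_\infty\big)$$
*is at most $6e^{-cz}$.*

*Proof.* Normalize $\|\lambda\|_\infty=1$. The bound for $\widehat N$ follows directly from Lemma 8.2.

For an original element $e$, let $Z_e=\lambda\cdot(\chi(\text{full})-\chi(\text{idle}))$ for its unconditioned random absorber. Let $\psi(e)$ be a median of $Z_e$. Extend $\psi$ additively to sets, and in each block put $\psi(*)=\mathbb E\psi(o)$. For every tile or switch put
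$$a(\tau)=\lambda\cdot\chi(\tau)-\psi(\tau),$$
so that $|a|\le C$.

For the switch of a tile $\tau$,
$$2\lambda\cdot\Delta_G=a(\tau)-\sum_{e\in\tau}\big(Z_e-\psi(e)\big).$$
With probability at least $2^{-4}$, every term of the sum is zero or has sign opposite to $a(\tau)$. Excluding collisions costs only $C\delta$. So $\mathbb E|\lambda\cdot\Delta_G|\ge c|a(\tau)|$.

For the switch of a block, the same argument gives
$$\mathbb E|\lambda\cdot\Delta_G|\ge c\,\mathbb E|\psi(o)-\psi(o')|\ge c\,\mathbb E|\psi(o)-\psi(*)|.$$
Summing over the original tiles and the blocks,
$$\sum_\tau x_\tau|a(\tau)|+\sum_{\text{blocks}}\mathbb E|\psi(o)-\psi(*)|\le CN(\lambda).\tag{2}$$

The value of $a$ on a switch is the average, over its two alternatives, of the sum of $a$ on their tiles. For a block switch one adds the average of $\psi(o)-\psi(*)$ and $\psi(o')-\psi(*)$. So Lemma 8.1 and (2) give $\|a\|\le CN(\lambda)$.

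Because $T'$ partitions the present elements,
$$\lambda\cdot Y=a(T')-a(x')+\sum_{\text{blocks}}\big(\psi(\text{outcome})-\psi(*)\big).$$
Lemma 8.2 bounds the first difference. The last sum has independent bounded terms of mean zero, and its variance is at most $CN(\lambda)$ by (2). Freedman's inequality bounds it as well. $\square$

Take $z=C(k+1)$ with $C$ large, and consider the norm $N(\lambda)+z\|\lambda\|_\infty$. Its unit sphere has a $\frac1{10}$-net with at most $21^k$ points. With positive probability the process succeeds, (b) and (c) hold, and the inequality of Lemma 8.3 holds at every point of the net. Fix such a tiling $T'$.

Approximating by net points shows that, on the whole unit sphere,
$$|\lambda\cdot Y|\le\tfrac19,\qquad \widehat N(\lambda)\le\tfrac{11}9,\qquad \widehat N(\lambda)\ge N(\lambda)-\tfrac13 .$$
There we have $\lambda\cdot Y-\widehat N(\lambda)\le1-N(\lambda)=z\|\lambda\|_\infty$. By homogeneity and the minimax theorem,
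$$\min_{u_G\in[-1,1]}\Big\|Y+\sum_{G\in T'}u_G\Delta_G\Big\|_1=\max_{\|\lambda\|_\infty\le1}\big(\lambda\cdot Y-\widehat N(\lambda)\big)\le z .$$

Take a minimizer. Among the vectors $u$ with the same value of $\sum u_G\Delta_G$, choose an extreme point. All but $k$ of its coordinates equal $\pm1$. Round the others to $\pm1$, and set the switches accordingly. Since $\|\Delta_G\|_1\le C$, the charge error is at most $z+Ck\le K(k+1)$.

This proves the Rounding Lemma, and with it Theorem 1.1. $\blacksquare$

---

## 9. Concluding remarks

The logarithm in Theorem 1.1 has a single source. The sampling process needs any two elements to share weight $O(1/\log n)$. This forces $L\approx\log n$, which determines both the total waste and the number of half-diagonal coordinates. It is natural to ask whether a process tolerating occasional local failures gives $mn/4+O(m+n)$.

By Corollary 1.2, a counterexample to Brualdi's conjecture must have nearly balanced margins. By Theorem 1.1, it can exceed the conjectured bound by only $O(n\log m)$. Removing that error by the present method would require using the quadrilaterals on nearly identical columns, most of whose weight we discard. It would also require meeting the charge conditions exactly, which brings in divisibility questions that the Rounding Lemma avoids.
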